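\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,booktabs,amsmath,amssymb,amsthm,enumitem}
\setenumerate{label=(\roman*),leftmargin=*}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{Shortest periodic networks in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the length of $n$-periodic graphs in $\R^n$ whose fundamental domain has volume~$1$. We determine the unique minimizer in every dimension $n\le8$ and in dimensions $16$ and~$64$. Its quotient is a cubic Moore graph whenever one with $2n-2$ vertices exists. In general, the least length is $\frac34n+\frac38\log(n/\log n)+O(1)$.
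\end{abstract}

\maketitle

\section{Introduction}

The periodic Steiner problem asks for the shortest connected graph in $\R^n$ which is invariant under a lattice~$\Lambda$ of rank~$n$. We consider such graphs $N$ with straight edges and a finite quotient, and call them \emph{networks}. Let $L$ be the length of $N/\Lambda$ and $V$ the volume of $\R^n/\Lambda$. When neither the graph nor the lattice is prescribed, the quantity to determine is
\[
  \mu_n:=\inf_N \frac{L^n}V .
\]

Alex and Grosse-Brauckmann~\cite{AG} proved $\mu_2=2\sqrt3$ and $\mu_3=27/\sqrt2$. The minimizers are the hexagonal network and the \textsf{srs} network, which is related to the gyroid. They showed that in any dimension the quotient of a minimizer is a cubic graph on $2n-2$ vertices, and left open the question:
\emph{Which networks are optimal for $n\ge4$?}
Their sequel~\cite{AG2} treats arbitrary~$n$ for networks of degree $n+1$ or $2n$ with the least number of vertices. The optimal networks of these types have length about $n$ at volume~$1$. We know of no further result on $\mu_n$ for $n\ge4$.

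Our main result answers the question in seven more dimensions:

\begin{maintheorem}\label{thm:A}
Let $2\le n\le8$, $n=16$, or $n=64$. Every $n$-periodic network in $\R^n$ satisfies $L^n/V\ge\mu_n$, with $\mu_n$ as in Table~\ref{tab:main}. Up to similarity, equality holds for exactly one network, and it has the quotient listed there. Its edges have equal length unless $n=5$ or $n=7$.
\end{maintheorem}

\begin{table}[ht]
\centering
\begin{tabular}{rllr}
\toprule
$n$ & quotient & $\mu_n$ & $\mu_n^{1/n}$\\
\midrule
2 & dipole $D_3$ & $2\sqrt3$ & 1.86\\
3 & $K_4$ & $27/\sqrt2$ & 2.67\\
4 & $K_{3,3}$ & $144$ & 3.46\\
5 & Wagner graph & $2500/10^{1/4}$ & 4.26\\
6 & Petersen graph & $7290\sqrt5$ & 5.04\\
7 & twinplex & $9\cdot7^7/\bigl(8(5-a)\sqrt{2a}\,\bigr)$, \ $a=\frac{\sqrt{94}-3}{17}$ & 5.82\\
8 & Heawood graph & $774144\sqrt{21}$ & 6.59\\
16 & Tutte $8$-cage & $2^{32}\,3^{11}\,5^4$ & 12.73\\
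64 & Tutte $12$-cage & $2^{192}\,3^{72}\,7^{19}$ & 49.06\\
\bottomrule
\end{tabular}
\medskip
\caption{The minimizers. The first two lines are due to~\cite{AG}.}
\label{tab:main}
\end{table}

\noindent
As in~\cite{AG}, we ignore vertices which merely subdivide a straight edge. The quotients for $n\ne5,7$ are exactly the cubic \emph{Moore graphs}, that is, the cubic graphs attaining the Moore bound for their girth~\cite{EJ}.

For large $n$ we determine $\mu_n$ up to a factor of $\ee+o(1)$:

\begin{maintheorem}\label{thm:B}
Let $c_0:=4/\sqrt{3\ee^{1+\gamma}}=1.049\ldots$, where $\gamma$ is Euler's constant. Then, as $n\to\infty$,
\[
  c_0-o(1)\;\le\;\mu_n\,\Bigl(\frac4{3n}\Bigr)^n\sqrt{\frac{\log_2n}n}\;\le\;\ee\,c_0+o(1).
\]
The quotient of every minimizer has girth at least $\log_2n-\log_2\log_2n-O(1)$.
\end{maintheorem}

The proofs are organized as follows. Theorem~\ref{th:reduction} shows that minimizing $L^n/V$ amounts to maximizing a weighted count of spanning trees over all metric graphs of rank~$n$ and length~$n$. The average edge of a maximizer has length $\frac13+\frac1{3n-3}$. Our key observation, Lemma~\ref{le:maximizer}, is that \emph{every} edge has length at least~$\frac13$. Section~\ref{sec:short} estimates the effect of short cycles and settles $n\le5$. In Section~\ref{sec:moore} we transplant the Green function of a Moore graph to an arbitrary competitor and correct it for the unequal edge lengths. This settles $n=6,8,16,64$ without enumerating graphs. Section~\ref{sec:seven} treats $n=7$. Thus Theorem~\ref{thm:A} follows from Theorems~\ref{th:reduction}, \ref{th:five}, \ref{th:moore} and~\ref{th:seven}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:high}.

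Several ingredients have a history. Our minimizers are standard realizations of weighted graphs in the sense of Kotani and Sunada~\cite{KS}, and the condition on the weights is that of Kiefer and Wolfowitz for optimal designs~\cite{KW}. Spanning trees of graphs of fixed rank are studied in reliability theory, see~\cite{LS,BCHB}. For rank~$4$, the maximal value of our weighted count also follows from Wang's $K_{3,3}$-theorem~\cite{Wang}, as corrected by Landgren and Steif~\cite{LS}. The optimal edge lengths on the Wagner graph were computed in \cite[Proposition~10.4]{LS}.

Jakobson and Rivin~\cite{JR} used concavity to optimize the tree number of a fixed graph. They conjectured that a Moore graph has the most spanning trees among simple graphs with the same numbers of vertices and edges. Our results prove the cubic case of this conjecture. For regular graphs with equal weights, the comparison in Section~\ref{sec:moore} is akin to Nozaki's linear programming bound~\cite{Nozaki}. The upper bound on the tree number behind Theorem~\ref{thm:B} is, up to a constant factor, due to McKay~\cite{McKay}; see also Chung and Yau~\cite{CY}, who address its sharpness. Switching edges to obtain large girth goes back to Erd\H os and Sachs~\cite{ES}.

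We do not determine the minimizers in the remaining dimensions, the first of which is $n=9$. Nor do we close the gap in Theorem~\ref{thm:B}. To attain $c_0$ one needs cubic graphs with few closed non-backtracking walks of length up to $(2-o(1))\log_2n$. This is close to the open problem of whether cubic graphs of that girth exist.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Steiner networks and metric graphs}\label{sec:metric}

We use the terminology of~\cite{AG}.

\begin{definition}
An \emph{$n$-periodic network} is a connected simple graph $N$, mapped to $\R^n$ with straight edges of positive length and embedded stars, which is invariant under a lattice $\Lambda$ of rank $n\ge2$ and has a finite quotient $N/\Lambda$. It is a \emph{Steiner network} if at each vertex exactly three edges meet, at angles of~$120^\circ$.
\end{definition}

A \emph{metric graph} $(\Gamma,x)$ is a finite connected graph, possibly with loops and multiple edges, with edge lengths $x_e>0$. Its length is $L=\sum x_e$, and its \emph{rank} $n$ is that of $H_1(\Gamma,\Z)$. We orient the edges and view $H_1(\Gamma,\R)$ as the space of flows $\varphi=(\varphi_e)$ without sources, with the \emph{energy} $\sum x_e\varphi_e^2$. Let the columns of the matrix $C$ be a basis of $H_1(\Gamma,\Z)$, and let $X=\operatorname{diag}(x_e)$. The determinant of the energy is
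\begin{equation}\label{eq:psi}
  \Psi(\Gamma,x):=\det(C^TXC)=\sum_T\prod_{e\notin T}x_e\,,
\end{equation}
where $T$ runs over the spanning trees \cite[Theorem~5.2]{ABKS}. It is homogeneous of degree~$n$, and $\log\Psi$ is concave in~$x$. We write $\tau(\Gamma)$ for the number of spanning trees.

Let $\psi(\Gamma)$ be the supremum of $\Psi(\Gamma,x)$ subject to $L=n$, and let $\Psi_n$ be the supremum of $\psi(\Gamma)$ over all graphs of rank~$n$. For arbitrary lengths, scaling gives
\begin{equation}\label{eq:scaling}
  \Psi(\Gamma,x)\le\psi(\Gamma)\,(L/n)^n\le\psi(\Gamma)\,\ee^{L-n}.
\end{equation}
Deleting a pendant edge or suppressing a vertex of degree~$2$ does not change~$\Psi$. Letting lengths tend to~$0$ either contracts a forest or makes $\Psi$ tend to~$0$. Since only finitely many graphs of rank $n$ have all degrees at least~$3$, the value $\Psi_n$ is attained by such a metric graph of length~$n$. We call it a \emph{maximizer}. Any other metric graph of length $n$ attaining $\Psi_n$ is a subdivision of a maximizer.

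Let $u_e\in\R^n$ be the row of $C(C^TXC)^{-1/2}$ belonging to~$e$. It changes sign with the orientation of~$e$. The flows are the maps $e\mapsto\langle u_e,y\rangle$ with $y\in\R^n$, and
\begin{equation}\label{eq:frame}
  \sum_ex_eu_eu_e^T=I,\qquad \sum_{e\text{ leaving }v}u_e=0,\qquad
  \frac{\partial\log\Psi}{\partial x_e}=|u_e|^2 .
\end{equation}
Adding $t\langle u,y\rangle^2$ to the energy $|y|^2$ multiplies its determinant by $1+t|u|^2$. For orthogonal vectors $u$ these factors multiply.

We call $(\Gamma,x)$ \emph{critical} if all $u_e$ are unit vectors. Since $\sum x_e|u_e|^2=n$, a maximum of $\Psi(\Gamma,\cdot)$ subject to $L=n$ is critical, by Lagrange's rule.

To \emph{split} a vertex of degree at least~$4$ means to move two of its half-edges $a,b$ to a new vertex, joined to the old one by a new edge. This does not change the lattice of integer flows. If $a,b$ point outwards, the vector of the new edge is $u_a+u_b$. A vertex of degree~$4$ has three splittings, and for four vectors with sum zero
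\begin{equation}\label{eq:three}
  |u_a+u_b|^2+|u_a+u_c|^2+|u_a+u_d|^2=|u_a|^2+|u_b|^2+|u_c|^2+|u_d|^2 .
\end{equation}

\begin{lemma}\label{le:maximizer}
A maximizer $(\Gamma,x)$ has the following properties.
\begin{enumerate}
\item It is cubic, and the vectors $u_e$ leaving a vertex enclose angles of $120^\circ$.
\item Every edge has length $x_e\ge\frac13$.
\item It is $3$-edge-connected. The lengths $x$ are determined by $\Gamma$, and so are invariant under its automorphisms.
\item For $n\ge3$ it is simple, $x_e\le\frac23$, and $x_e+x_f\le\frac65$ for adjacent edges $e,f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among four or more unit vectors with sum zero, some pair has $\langle u_a,u_b\rangle\ge-\frac13$. Splitting off this pair with a new edge of length~$t$, and rescaling, multiplies $\Psi$ by at least $(1+\frac43t)\ee^{-t}$. For small $t>0$ this exceeds~$1$. So $\Gamma$ is cubic, and the angles follow from~\eqref{eq:frame}.

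(ii) A bridge has $u_e=0$, so $\Gamma$ has no bridges and hence no loops. Let $a,b$ be the other half-edges leaving the tail of~$e$, and $c,d$ those leaving its head. As $|u_a+u_b|=1$, by \eqref{eq:three} we may assume that $u:=u_a+u_c$ satisfies $|u|^2\ge\frac32$. Moreover $\langle u,u_e\rangle=-\frac12+\frac12=0$. Contract~$e$, and split off $a,c$ with a new edge of length~$x_e$. This preserves $L$ and multiplies $\Psi$ by
\[
  (1-x_e)(1+x_e|u|^2)\ge(1-x_e)\bigl(1+\tfrac32x_e\bigr)=1+\tfrac12x_e(1-3x_e);
\]
here $x_e\le1$ by~\eqref{eq:frame}. Maximality gives $x_e\ge\frac13$.

(iii) Suppose $\sum z_eu_eu_e^T=0$ with $z\ne0$. Taking the trace gives $\sum z_e=0$. So $x+tz$ is a maximizer as long as it is positive, and a suitable $t$ contradicts~(ii). Thus the matrices $u_eu_e^T$ are linearly independent. This excludes a cut $\{e,f\}$, for which $u_e=\pm u_f$, and it makes $\log\Psi(\Gamma,\cdot)$ strictly concave.

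(iv) A double edge would give a cut of two edges. So each edge $e$ has four distinct neighbours, and for any one of them,~$f$,
\[
  1=\sum_gx_g\langle u_e,u_g\rangle^2\ge x_e+\tfrac14\bigl(x_f+3\cdot\tfrac13\bigr).
\]
This gives $x_e\le\frac23$. Adding the same inequality with $e,f$ exchanged gives the last claim.
\end{proof}

For a maximizer, let $N(\Gamma,x)$ be the maximal abelian cover of~$\Gamma$, mapped to $\R^n$ so that each lift of $e$ has the edge vector $x_eu_e$. The periods of our basis of $H_1(\Gamma,\Z)$ are the rows of $(C^TXC)^{1/2}$. So $N(\Gamma,x)$ is a Steiner network with $L=n$ and $V=\sqrt{\Psi_n}$.

\begin{theorem}\label{th:reduction}
We have $\mu_n=n^n/\sqrt{\Psi_n}$. Up to similarity and subdivision of edges, the networks attaining $\mu_n$ are the networks $N(\Gamma,x)$ of the maximizers.
\end{theorem}

\begin{proof}
Let $N$ be any network. As it is connected, the periods of the cycles of $N/\Lambda$ generate~$\Lambda$. Choose a subgraph $\Gamma\subset N/\Lambda$, consisting of a spanning tree and $n$ further edges, whose periods span~$\R^n$. Scale $N$ so that $\Gamma$ has length~$n$. Then $L\ge n$. Let $x$ be the edge lengths of $\Gamma$, and let the rows of $U$ be its unit edge directions. The rows of $C^TXU$ are independent vectors of~$\Lambda$. Hence
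\[
  V^2\le\det(C^TXU)^2\le\det(C^TXC)\det(U^TXU)\le\Psi_n .
\]
The second step uses the Cauchy--Binet formula and the Cauchy--Schwarz inequality. The third uses $\tr(U^TXU)=n$. So $L^n/V\ge n^n/\sqrt{\Psi_n}$.

In case of equality, $\Gamma=N/\Lambda$ is a subdivided maximizer, its periods generate~$\Lambda$, the matrices $U$ and $C$ have the same column space, and $U^TXU=I$. Thus $U$ agrees with $C(C^TXC)^{-1/2}$ up to an orthogonal map.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short cycles and networks in dimension at most five}\label{sec:short}

A short cycle allows for a comparison with a graph of smaller rank. Part (ii) of the next lemma is only needed for $n=7$.

\begin{lemma}\label{le:short}
Let $(\Gamma,x)$ be critical and cubic, of rank $n\ge3$, and let $Z$ be a cycle with the least number $k$ of edges.
\begin{enumerate}
\item If $k\le3$ then $\Psi(\Gamma,x)\le\frac32\Psi_{n-1}$.
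\item If $k=4$ then $\Psi(\Gamma,x)\le1.63\,\psi(\Gamma')$ for one of the cubic graphs $\Gamma'$ of rank $n-1$ obtained by contracting $Z$ and splitting the resulting vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
There are no bridges, so $k\ge2$. Number and orient the edges of $Z$ cyclically. Then $\langle u_i,u_{i+1}\rangle=\frac12$. By \eqref{eq:frame}, the unit flow around $Z$ belongs to $y=\sum x_ju_j$, and so
\begin{equation}\label{eq:cycle}
  \sum_{j=1}^kx_j\langle u_i,u_j\rangle=1\qquad(i=1,\dots,k).
\end{equation}
Let $\ell$ be the length of~$Z$. Minimizing the energy over the circulation around $Z$ replaces $\sum_{i=1}^k x_i\varphi_i^2$ by $\frac1\ell\sum_{i<j}x_ix_j(\varphi_i-\varphi_j)^2$. The result is a \emph{reduced energy} on the flows of $\Gamma/Z$, with determinant $\Psi/\ell$. Note that $\varphi_i-\varphi_{i+1}$ is the flow in an edge leaving~$Z$. We call these edges \emph{legs}.

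(i) By \eqref{eq:cycle}, all $x_i$ equal $\frac23$ if $k=2$, and $\frac12$ if $k=3$. The reduced energy is the energy of $\Gamma/Z$ with the legs lengthened by a total of $\frac13$ or $\frac12$, respectively. This graph has length $n-1$, and $\ell\le\frac32$.

(ii) By \eqref{eq:cycle}, either $x_1=x_3$ or $u_1=u_3$. In the second case we can equalize $x_1,x_3$ without changing the energy. So we may assume $x_1=x_3=a$, likewise $x_2=x_4=b$, and $a\ge b$. Put
\[
  s:=a+b,\qquad\alpha:=\frac{a^2}{2s},\qquad\beta:=\frac{b^2}{2s},
  \qquad\text{so that}\quad\alpha+\beta\ge\frac s4,\quad\beta\le\frac s8 .
\]
The reduced energy is
\begin{equation}\label{eq:reduced}
  \mathcal E+\alpha(\varphi_1-\varphi_3)^2+\beta(\varphi_2-\varphi_4)^2,
\end{equation}
where $\mathcal E$ is the energy of $\Gamma/Z$ with each leg lengthened by $ab/(2s)$. That graph has length $n-s-2\alpha-2\beta$.

Equation \eqref{eq:cycle} gives $\langle u_1,u_3\rangle=(1-s)/a$ and $\langle u_2,u_4\rangle=(1-s)/b$. Their sum is $\frac12|u_1-u_2+u_3-u_4|^2$, so $s\le1$. Therefore the orthogonal vectors $u_1-u_3$ and $u_2-u_4$ satisfy $|u_2-u_4|^2\le M:=|u_1-u_3|^2\le2$.

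Let $\Gamma'$ be the splitting whose new edge carries the flow $\varphi_1-\varphi_3$. Give this edge the length $\alpha+\eta$ with $\eta\ge0$, and use the lengths of $\mathcal E$ elsewhere. The determinant is then at least $\frac{\Psi}{2s}(1-\beta M)(1+\eta M)$. Now \eqref{eq:scaling} yields
\[
  \Psi\le\psi(\Gamma')\,2s\,\ee^{1-s-\alpha-\beta+E},\qquad
  E:=\eta-\beta-\log(1-\beta M)-\log(1+\eta M).
\]
As $E$ increases with $M$, it suffices to bound it for $1\le M\le2$. Choose $\eta=1-1/M\in[0,\frac12]$. With $\lambda(t):=-t-\log(1-t)$ we get $E=\lambda(\eta+\beta)-2\lambda(\eta)$. This is convex in $\beta$ and nonpositive at $\beta=0$. At $\beta=\frac18$ its derivative in $\eta$ has the sign of $8\eta^2-7\eta+1$. So it is largest at $\eta=(7-\sqrt{17})/16$, with value $0.0219\ldots$. Hence $E\le0.022\cdot8\beta\le0.022\,s$, and
\[
  \Psi/\psi(\Gamma')\le2s\,\ee^{1-1.228s}\le2/1.228<1.63 .\qedhere
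\]
\end{proof}

The \emph{Wagner graph} consists of an $8$-cycle and its four long diagonals.

\begin{theorem}\label{th:five}
For $n=2,3,4$ the only maximizers are $D_3$, $K_4$, $K_{3,3}$ with equal lengths, and $\Psi_n=\frac43,\,2,\,\frac{256}{81}$. For $n=5$ the only maximizer is the Wagner graph with lengths $\sqrt{10}/8$ on the cycle and $(5-\sqrt{10})/4$ on the diagonals, and $\Psi_5=\frac{25}{16}\sqrt{10}=4.941\ldots$.
\end{theorem}

\begin{proof}
For $n=2,3$, Lemma~\ref{le:maximizer} leaves only one graph, and forces equal lengths. For $n=4$, the graph $K_{3,3}$ shows $\Psi_4\ge81(\frac49)^4>\frac32\Psi_3$. By Lemma~\ref{le:short} a maximizer has girth at least~$4$. So it is $K_{3,3}$, and its lengths are equal.

Give the Wagner graph the lengths $a$ on the cycle and $b$ on the diagonals, where $8a+4b=5$. The Laplacian with conductances $1/x_e$ has the eigenvalues $(2-2\cos\frac{\pi j}4)/a+(1-(-1)^j)/b$. Kirchhoff's theorem and \eqref{eq:psi} give
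\[
  \Psi=8a(2a^2+4ab+b^2)^2=8a\bigl(\tfrac{25}{16}-2a^2\bigr)^2 .
\]
The maximum is $\frac{25}{16}\sqrt{10}>\frac32\Psi_4$, at $a=\sqrt{10}/8$. So a maximizer again has girth at least~$4$. The only other such cubic graph on $8$ vertices is the cube~\cite{Meringer}. It would have equal lengths and $\Psi=384(\frac5{12})^5<4.83$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks covering Moore graphs}\label{sec:moore}

Let $n=6,8,16$, or $64$. There is exactly one cubic graph $\Gamma_*$ on $m:=2n-2$ vertices of girth at least $5,6,8$, or $12$, respectively. It is distance-regular, with diameter $D=2,3,4$, or~$6$, and its spectrum gives
\[
  \tau(\Gamma_*)=2^45^3,\quad3\cdot7^5,\quad3^{10}5^8,\quad\text{or}\quad3^{48}7^{26};
\]
see \cite{BCN,EJ}. Set $\bar x:=n/(3n-3)$ and $\Psi_*:=\tau(\Gamma_*)\,\bar x^n$.

Throughout this section $(\Gamma,x)$ is a maximizer, and $w_e:=\bar x/x_e-1$. With $\delta:=1/(n-1)$, Lemma~\ref{le:maximizer} gives
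\begin{equation}\label{eq:w}
  -\tfrac12\le w_e\le\delta,\qquad w_e+w_f\ge\tfrac{10}3\bar x-2\quad\text{for adjacent }e,f .
\end{equation}
Let $\Delta_w$ be the Laplacian of $\Gamma$ with conductances $1+w_e$, and $\Delta_*$ the Laplacian of~$\Gamma_*$. By Kirchhoff's theorem,
\begin{equation}\label{eq:compare}
\begin{gathered}
  \log\frac{\Psi_n}{\Psi_*}=-\sum_e\log(1+w_e)-\Theta,\\
  \text{where}\quad\Theta:=\int_0^\infty\bigl(\tr(\Delta_w+s)^{-1}-\tr(\Delta_*+s)^{-1}\bigr)\,ds .
\end{gathered}
\end{equation}
Our task is to bound $\Theta$ from below.

For $s>0$, the entries of $(\Delta_*+s)^{-1}$ depend only on the distance $j$ of the two vertices. Write them as $\kappa+F_j$, where $F_j=0$ for $j\ge D$, and put $I_j:=F_j-F_{j+1}$. The defining equations are
\begin{equation}\label{eq:green}
  3I_0+s(\kappa+F_0)=1,\qquad I_{j-1}-2I_j=s(\kappa+F_j)\quad(0<j<D),
\end{equation}
together with $s\kappa=I_1$ for $n=6$, and $s\kappa=3I_{D-1}$ otherwise. We set $\sigma:=s+3$ and subtract consecutive equations. This gives $I_j=P_{D-1-j}/Q>0$ for $j<D$, where $P_0=1$, $P_{i+1}=\sigma P_i-2P_{i-1}$, and
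\[
\begin{array}{lll}
  n=6:&P_1=\sigma,&Q=(\sigma-1)(\sigma+2),\\
  n=8:&P_1=\sigma+2,&Q=(\sigma+3)(\sigma^2-2),\\
  n=16:&P_1=\sigma+2,&Q=\sigma(\sigma+3)(\sigma^2-4),\\
  n=64:&P_1=\sigma+2,&Q=\sigma(\sigma+3)(\sigma^2-2)(\sigma^2-6).
\end{array}
\]
We have $\tr\bigl(\Delta_*(\Delta_*+s)^{-2}\bigr)=m\sum_j3\cdot2^jI_j^2$, and the left side has integral $m-1$. Therefore
\begin{equation}\label{eq:foster}
  \int_0^\infty\sum_j2^{j+1}I_j^2\,ds=1-\bar x .
\end{equation}

Let $T_v$ be the universal cover of~$\Gamma$, with root $o$ over the vertex~$v$. Its vertices at level $j$ are the non-backtracking walks of $j$ edges starting at~$v$. Its edges inherit the weights~$w$, and $\nabla\phi$ denotes the difference of a function along an edge.

\begin{lemma}\label{le:cover}
For every finitely supported function $\phi\ge0$ on $T_v$,
\[
  (\Delta_w+s)^{-1}(v,v)\ge J_v(\phi),
\]
where, with sums over the edges and the vertices of $T_v$, respectively,
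\[
  J_v(\phi):=2(\kappa+\phi(o))-\sum(1+w)(\nabla\phi)^2-s\sum(\phi^2+2\kappa\phi)-sm\kappa^2 .
\]
\end{lemma}

\begin{proof}
For a vertex $y$ of $\Gamma$, let $f(y)-\kappa$ be the maximum of $\phi$ on the fibre over~$y$. Then $f(v)\ge\kappa+\phi(o)$ and $\sum f^2\le m\kappa^2+\sum(\phi^2+2\kappa\phi)$. The lifts of an edge match the fibres over its ends. So $(\nabla f)^2$ is at most the sum of $(\nabla\phi)^2$ over these lifts. Now use $(\Delta_w+s)^{-1}(v,v)\ge2f(v)-\langle f,(\Delta_w+s)f\rangle$.
\end{proof}

Let $F$ be the function with value $F_j$ on level~$j$. If $w=0$, then $J_v(F)=\kappa+F_0$, because the sums are the same as in~$\Gamma_*$. This gives $\Theta\ge0$. For $w\ne0$ we need a gain of second order, which we obtain by correcting $F$ near the root.

\begin{lemma}\label{le:theta}
There is a constant $C_0>t_n:=(1-\bar x)^2/(8\bar x)$ such that
\[
  \Theta\ge-(1-\bar x)\sum_ew_e+C_0\sum_ew_e^2 .
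\]
\end{lemma}

\begin{proof}
Let $S_v$ be the sum of $w_e$ over the edges at~$v$. Define $h$ on $T_v$ by
\[
  h(o)=-\frac{cS_v}{\sigma^2},\qquad h(e)=\frac{aw_e-dS_v}{\sigma^2},\qquad
  h(e,e')=\frac{b(w_e+w_{e'})}{\sigma^3},
\]
and $h=0$ on longer walks. We take $(a,b,c,d)=(0.9,\,0,\,0.6,\,0)$ for $n=6$, and $(a,b,c,d)=(1,\,0.8,\,0.7,\,0.1)$ otherwise. Thus $h$ vanishes on all levels $j\ge D$.

We first check $F+h\ge0$, using~\eqref{eq:w}. At the root, $h\ge-\sigma^{-2}$ and $F_0\ge I_0\ge1/(\sigma+1)$. On level~$1$ we have $h\ge-0.55\,\sigma^{-2}$ and $F_1\ge I_1+I_2\ge\frac89\sigma^{-2}$, since in the four cases $I_1+I_2$ equals
\[
  \frac1{\sigma^2+\sigma-2},\qquad\frac1{\sigma^2-2},\qquad\frac1{\sigma^2-4},\qquad
  \frac{1/2}{\sigma^2-2}+\frac{1/2}{\sigma^2-6}.
\]
On level~$2$, for $n=8$ we have $h\ge-0.8\cdot\frac{46}{63}\sigma^{-3}$ and $F_2=1/Q\ge\frac58\sigma^{-3}$. For $n=16$ and $64$ we have $h\ge-\sigma^{-3}$, while $1/F_2$ is $\sigma(\sigma^2-4)$ or $\sigma(\sigma^2-6)$.

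So Lemma~\ref{le:cover} applies to $F+h$. By \eqref{eq:green}, the terms of $J_v(F+h)$ which are linear in $h$ cancel, except for those carrying a factor~$w$. We also have $1+w\le1+\delta$ and $\sum(\nabla h)^2=3\sum h^2-2\sum h_-h_+$, where $h_-,h_+$ are the values at the ends of an edge from level $j$ to level $j+1$. Hence
\begin{equation}\label{eq:expand}
\begin{split}
  J_v(F+h)\ge\kappa+F_0&-\sum wI_j^2+2\sum wI_j(h_+-h_-)\\
  &-(\sigma+3\delta)\sum h^2+2(1+\delta)\sum h_-h_+ .
\end{split}
\end{equation}

We sum over~$v$. Each edge of $\Gamma$ then occurs $2^{j+1}$ times between levels $j$ and $j+1$. By \eqref{eq:foster}, the first sum in \eqref{eq:expand} contributes $-(1-\bar x)\sum w_e$ to~$\Theta$. The other sums are combinations of
\[
  X_0:=\sum_ew_e^2,\qquad X_1:=\sum_vS_v^2,\qquad X_2:=\sum_{\text{edges }vv'}(S_v+S_{v'})^2 .
\]
Indeed, summation over all non-backtracking walks, with $v$ the initial vertex, gives
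\[
\begin{array}{ll}
  (e):&\sum w_e^2=2X_0,\quad\sum S_vw_e=X_1,\quad\sum S_v^2=3X_1,\\[2pt]
  (e,e'):&\sum w_ew_{e'}=X_1-2X_0,\quad\sum S_vw_{e'}=X_2-4X_1,\\[2pt]
  (e,e',e''):&\sum w_ew_{e''}=X_2-5X_1+2X_0 ,
\end{array}
\]
and each walk extends in two ways at either end. Summed over all the trees $T_v$, we therefore have
\begin{align*}
  \sum wI_j(h_+-h_-)&=\sigma^{-2}I_0\bigl(2aX_0+(c-d)X_1\bigr)\\
   &\quad+\sigma^{-2}I_1\bigl(2aX_0-(a+4d)X_1+dX_2\bigr)\\
   &\quad+b\sigma^{-3}\bigl(I_1(2X_0+X_1)+I_2(2X_0+3X_1-X_2)\bigr),\\
  \sum h^2&=\sigma^{-4}\bigl(2a^2X_0+(c^2-2ad+3d^2)X_1\bigr)+b^2\sigma^{-6}(4X_0+2X_1),\\
  \sum h_-h_+&=-c(a-3d)\sigma^{-4}X_1+b\sigma^{-5}\bigl(2aX_0+(a+2d)X_1-dX_2\bigr).
\end{align*}

To integrate, put $\alpha_j:=\int_3^\infty I_j\sigma^{-2}\,d\sigma$, $\beta_j:=\int_3^\infty I_j\sigma^{-3}\,d\sigma$, and
\[
  A:=\frac1{18}+\frac\delta{27},\qquad B:=\frac1{324}+\frac\delta{405},\qquad G:=\frac{1+\delta}{81}.
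\]
We obtain $\Theta\ge-(1-\bar x)\sum w_e+C_0X_0+C_1X_1+C_2X_2$, where
\begin{align*}
  C_0&=4a(\alpha_0+\alpha_1)+4b(\beta_1+\beta_2)-2a^2A-4b^2B+abG,\\
  C_1&=2(c-d)\alpha_0-2(a+4d)\alpha_1+2b(\beta_1+3\beta_2)\\
     &\quad-(c^2-2ad+3d^2)A-2b^2B-2c(a-3d)G+\tfrac12b(a+2d)G,\\
  C_2&=2d\alpha_1-2b\beta_2-\tfrac12bdG .
\end{align*}
The integrals are evaluated by partial fractions. With an error of at most one unit in the last place, the values are:
\[
\begin{array}{r|cccc|ccc|c}
 n&\alpha_0&\alpha_1&\beta_1&\beta_2&C_0&C_1&C_2&t_n\\\hline
 6&.05002&.01106&&&.1179&.0015&0&.1125\\
 8&.05055&.01228&.00310&.00054&.1437&.0029&.0010&.1257\\
 16&.05107&.01344&.00344&.00104&.1586&.0048&.0005&.1460\\
 64&.05129&.01391&.00358&.00124&.1659&.0060&.0003&.1615
\end{array}
\]
For $n=6$ the $\beta_j$ are not needed and $C_2$ is exactly~$0$, since $b=d=0$. In all cases $C_1,C_2\ge0$ and $C_0>t_n$.
\end{proof}

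For a vertex $v$ of a cubic graph, let $E_j(v)\le3\cdot2^j$ be the number of edges leaving the ball of radius $j$ about~$v$. If $E_j(v)=3\cdot2^j$ then this ball induces a tree, and so $v$ lies on no cycle with at most $2j+1$ edges.

\begin{theorem}\label{th:moore}
For $n=6,8,16,64$ the only maximizer is $\Gamma_*$ with equal lengths. Hence $\mu_n=(3n(n-1))^{n/2}/\sqrt{\tau(\Gamma_*)}$.
\end{theorem}

\begin{proof}
For $w>-1$ let $g(w):=(1-\bar x)w-\log(1+w)+\bar xw/(1+w)$. Then
\[
  \frac{g'(w)}w=\frac{1-\bar x}{1+w}-\frac{\bar x}{(1+w)^2}\le\frac{(1-\bar x)^2}{4\bar x},
\]
and so $g(w)\le t_nw^2$. The constraint $L=n$ says $\sum w_e/(1+w_e)=0$. Thus \eqref{eq:compare} and Lemma~\ref{le:theta} give
\[
  0\le\log\frac{\Psi_n}{\Psi_*}\le\sum_e\bigl(g(w_e)-C_0w_e^2\bigr)\le(t_n-C_0)\sum_ew_e^2 .
\]
We conclude $w=0$, $\Psi_n=\Psi_*$, and $\Theta=0$.

Consequently Lemma~\ref{le:cover} holds with equality for $\phi=F$, for all $v$ and~$s$. The function in its proof is $f=\kappa+F_{\operatorname{dist}(v,\cdot)}$. Equality in the gradient term requires $E_j(v)=3\cdot2^j$ for $j<D$. So $\Gamma$ has girth at least $2D$, which identifies it for $n\ge8$. Equality also requires $(\Delta_w+s)f=0$ away from~$v$. For $n=6$ we have $s\kappa=I_1$, so a vertex at distance $2$ from $v$ has only one common neighbour with~$v$. Thus the girth is at least~$5$.
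\end{proof}

\begin{remark*}
A connected graph with $2n-2$ vertices and $3n-3$ edges has rank~$n$, whether or not it is regular. Giving all its edges the length $\bar x$ shows that it has at most $\tau(\Gamma_*)$ spanning trees. Together with Theorem~\ref{th:five}, this is the cubic case of the conjecture in~\cite{JR}.
\end{remark*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The minimizing network in dimension seven}\label{sec:seven}

We know $\Psi_6=2000(\frac25)^6=8.192$. To exclude $4$-cycles for $n=7$, we need to know that all other graphs of rank $6$ fall short of this value by some margin.

\begin{lemma}\label{le:second}
Every cubic graph $\Gamma$ of rank~$6$ other than the Petersen graph has $\psi(\Gamma)\le1.63\,\Psi_5$.
\end{lemma}

\begin{proof}
Maximize $\Psi$ over the metric graphs of rank and length~$6$ with all degrees at least~$3$, leaving out the Petersen graph. This class is closed under contraction, so the maximum is attained by a critical graph~$H$. If $H$ is cubic, it has girth at most~$4$, and Lemma~\ref{le:short} applies.

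Otherwise some splitting of $H$ increases $\Psi$, as in Lemma~\ref{le:maximizer}(i). This splitting must be the Petersen graph. There every path of three edges lies on a $5$-cycle. So the other two splittings of the vertex contain $4$-cycles, and by maximality their new vectors have norm at most~$1$. By \eqref{eq:three}, the new vector of the first splitting has $|u|^2\ge2$. Give its edge the length~$\frac12$. Then \eqref{eq:scaling} shows $2\Psi(H)\le\Psi_6\,\ee^{1/2}$, and so $\Psi(H)<7<1.63\,\Psi_5$.
\end{proof}

There are exactly two cubic graphs on $12$ vertices with girth at least~$5$, see~\cite{Meringer}. The \emph{twinplex} consists of a cycle $v_0\dots v_7$, spokes joining $v_i$ and $v_{i+4}$ to a vertex $z_i$ for $i=0,\dots,3$, and the two central edges $z_0z_2$, $z_1z_3$. The \emph{triplex} consists of a cycle $v_0\dots v_8$ and spokes joining $v_i,v_{i+3},v_{i+6}$ to a vertex $z_i$ for $i=0,1,2$.

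\begin{theorem}\label{th:seven}
For $n=7$ the only maximizer is the twinplex with the lengths
\[
  a=\frac{\sqrt{94}-3}{17},\qquad b=\frac{5-7a}6,\qquad c=1-\frac a2-b
\]
on the cycle, the spokes, and the central edges. We have $\Psi_7=\frac{128}{81}a(5-a)^2=13.204\ldots$.
\end{theorem}

\begin{proof}
Decomposing the Laplacian under the rotations of the cycle, we find for the twinplex with lengths $a,b,c$
\[
  \Psi=8a(a^2+4ab+2b^2)^2(a+2b+2c)^2 .
\]
Subject to $8a+8b+2c=7$, the maximum has $a+2b+2c=2$, $7a+6b=5$, and $6b^2+8ab=13a^2$. This gives the stated values. So a maximizer $(\Gamma,x)$ has $\Psi>13.2$, and by Lemma~\ref{le:maximizer}(iii) it suffices to exclude all other graphs.

A maximizing triplex would have the lengths $\frac79(1-\theta)$ on the cycle and $\frac79\theta$ on the spokes. In the same way we find
\[
  \Psi=27\bigl(\tfrac79\bigr)^7(1-\theta)(1+3\theta-\theta^3)^2 .
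\]
The concave function $\log\Psi$ is increasing at $\theta=0.48$. At $\theta=\frac12$ it has slope $-\frac2{19}$, and $\Psi<13.112$. Hence $\Psi<13.15$ for all~$\theta$.

Girth at most $3$ is excluded by Lemma~\ref{le:short}, since $\frac32\Psi_6<13$. Suppose the girth is~$4$, and use the notation of the proof of that lemma. As $1.63^2\,\Psi_5<13.13$, Lemma~\ref{le:second} shows that $\Gamma'$ is the Petersen graph.

The stabilizer of the new edge of $\Gamma'$ has order~$8$. Its edge orbits are this edge, the four legs, eight edges forming a cycle, and two diagonals of that cycle. With lengths $y,p,q,r$ on these orbits, decomposition of the flows under the group gives
\[
  \Psi(\Gamma';y,p,q,r)=32\,q\,A\,(UW-q^2)^2,
\]
where $A=y+p+\frac q2$, $U=p+q$, and $W=2q+r$.

Now average the reduced energy \eqref{eq:reduced} over the group. By concavity its determinant does not decrease. The group fixes $(\varphi_1-\varphi_3)^2$ and interchanges the squared flows of the other two splittings. By \eqref{eq:three}, the term $\beta(\varphi_2-\varphi_4)^2$ thus adds $\beta/2$ to each leg and subtracts $\beta/2$ from the new edge. Therefore $\Psi\le64\,s\,qA\,(UW-q^2)^2$ for some positive lengths with
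\[
  y=\alpha-\tfrac\beta2,\qquad y+4p+8q+2r=7-s-\alpha-\tfrac\beta2 .
\]
These relations imply
\[
  \tfrac43A+\tfrac83U+2W+\tfrac23q=7-s-\tfrac23(\alpha+\beta)\le7-\tfrac76s .
\]
Put $t:=\sqrt{UW}>q$. Then $\frac83U+2W\ge8t/\sqrt3\ge4.618\,t$, and so
\[
  \tfrac76s+\tfrac43A+2.48\,q+2\cdot1.609\,(t-q)+2\cdot0.7\,(t+q)\le7 .
\]
Counting the last two terms twice, we have seven positive numbers with sum at most~$7$. Their product is at most~$1$. Hence
\[
  \Psi\le\frac{64}{\frac76\cdot\frac43\cdot2.48\cdot(1.609\cdot0.7)^2}<13.1,
\]
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks in high dimensions}\label{sec:high}

Let $(\Gamma,x)$ be a maximizer of rank $n\ge3$, with $m=2n-2$ vertices and girth~$g$. We use the basic facts on electrical networks from \cite[Chapter~2]{LP}. Write $R$ for the effective resistance in $\Gamma$ when all edges have resistance~$1$, and $r$ for the effective resistance when resistance equals length.

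\begin{lemma}\label{le:resistance}
Any two vertices of $\Gamma$ satisfy $R(v,v')\le\frac43$.
\end{lemma}

\begin{proof}
We first show $r(p,q)\le\frac12$ for interior points $p,q$ of distinct edges $e,f$. Cutting at $p$ and $q$ leaves a graph $\Gamma_0$, which is connected by Lemma~\ref{le:maximizer}(iii). It has ends $1,2$ from $p$ and $3,4$ from~$q$. Let $y_i$ be the unit electrical current in $\Gamma_0$ from a base point to the end~$i$. We measure currents in the energy norm. Then $y_i-y_j$ is the component of a path from $j$ to $i$ orthogonal to the cycles of~$\Gamma_0$. So gluing $i$ to $j$ and $k$ to $l$ gives a metric graph of rank and length $n$ with
\[
  \Psi=\Psi(\Gamma_0)\,|(y_i-y_j)\wedge(y_k-y_l)|^2 .
\]
Put $A=y_1-y_2$, $B=y_3-y_4$, and $M=\frac12(y_1+y_2-y_3-y_4)$. The wedge is $A\wedge B$ for $\Gamma$, and $(A\pm B)\wedge M$ for the two other gluings. By Thomson's principle, $r(p,q)$ is the squared distance of $M$ from the span of $A,B$. Hence maximality gives
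\[
  |A\pm B|^2\,r(p,q)\le|(A\pm B)\wedge M|^2\le|A\wedge B|^2 .
\]
Among the flows of $\Gamma$ with prescribed values on $e,f$, the corresponding combination of $A,B$ has least energy. So, up to signs, the Gram matrix of $A,B$ is inverse to that of $u_e,u_f$. With $\rho=|\langle u_e,u_f\rangle|$ we get $|A\wedge B|^2=1/(1-\rho^2)$ and $\max|A\pm B|^2=2/(1-\rho)$. Thus $r(p,q)\le1/(2+2\rho)\le\frac12$.

Now let $v,v'$ be distinct and non-adjacent, since otherwise $R\le1$. The unit current from $v$ to $v'$ sends an amount $i\le\frac13$ into some edge $e$ at~$v$. Let $p\in e$ have distance $t=\frac16$ from~$v$. Adding the segment from $p$ to $v$ to this current raises its energy by $t(1-2i)$. Removing the component in $H_1(\Gamma,\R)$ then lowers it by $t^2|u_e|^2$. So
\[
  r(p,v')=r(v,v')+t(1-2i)-t^2\ge r(v,v')+\tfrac1{36}.
\]
Moving $v'$ to a point $q$ in the same way gives $r(v,v')+\frac1{18}\le r(p,q)\le\frac12$. Since all $x_e\ge\frac13$, Rayleigh monotonicity yields $R(v,v')\le3r(v,v')\le\frac43$.
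\end{proof}

Let $\Delta^+$ be the pseudoinverse of the unweighted Laplacian of~$\Gamma$.

\begin{lemma}\label{le:girth}
We have $\tr\Delta^+\le\frac23m$ and $g\ge\log_2n-\log_2\log_2n-O(1)$. Moreover, $\Psi_n=(\ee+o(1))\,3^{-n}\tau(\Gamma)$.
\end{lemma}

\begin{proof}
Averaging Lemma~\ref{le:resistance} over $v'$ gives
\begin{equation}\label{eq:mean}
  \Delta^+(v,v)+\tfrac1m\tr\Delta^+\le\tfrac43 .
\end{equation}
Averaging also over $v$ proves the first claim.

The number $\Delta^+(v,v)$ is the energy of the unit current from $v$ to the uniform distribution. At least $1-3\cdot2^j/m$ of this current leaves the ball of radius~$j$. Let $J$ be maximal with $3\cdot2^J\le m$. By the Cauchy--Schwarz inequality,
\[
  \Delta^+(v,v)\ge\sum_{j=0}^J\frac{(1-3\cdot2^j/m)^2}{E_j(v)}\ge\frac23-O\Bigl(\frac{\log m}m\Bigr).
\]
Let $v$ lie on a cycle of $g$ edges. We may assume $j:=\lfloor g/2\rfloor<J$. Then $E_j(v)\le3\cdot2^j-1$, which improves the last bound by at least $2^{-g}/36$. So \eqref{eq:mean} gives $2^{-g}=O((\log m)/m)$, the second claim.

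Equal lengths on $\Gamma$ show $\Psi_n\ge\tau(\Gamma)\bigl(\frac n{3n-3}\bigr)^n\ge\ee\,3^{-n}\tau(\Gamma)$. Conversely, when all lengths are $\frac13$, we have $\partial\log\Psi/\partial x_e=3/(1+R_e)$. Here $R_e$ is the resistance between the ends of $e$ in $\Gamma-e$, with unit edges. If $g>2j$, then for $i=1,\dots,j$ the $2^i$ edges at the $i$-th step from either end form disjoint cuts. So $R_e\ge2(1-2^{-j})$, and all these derivatives are at most $1+o(1)$. The numbers $x_e-\frac13$ are nonnegative with sum~$1$. Concavity of $\log\Psi$ therefore gives $\Psi_n\le\ee^{1+o(1)}3^{-n}\tau(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It remains to estimate $\tau(\Gamma)$. Let $H$ be the non-backtracking matrix on the directed edges of~$\Gamma$. The Ihara--Bass formula~\cite{Bass} states
\[
  \det(I-tH)=(1-t^2)^{n-1}\prod_\lambda(1-\lambda t+2t^2),
\]
where $\lambda$ runs over the adjacency eigenvalues. So $1$ is a simple eigenvalue of $H/2$. Each other eigenvalue $\zeta$ lies in $[-1,1)$ or has modulus $2^{-1/2}$. Divide the formula by $1-2t$, and take its value and its logarithmic derivative at $t=\frac12$. With Kirchhoff's theorem and Lemma~\ref{le:girth} we obtain
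\begin{equation}\label{eq:zeta}
\begin{split}
  \Pi:=\prod_\zeta(1-\zeta)&=\Bigl(\frac3{16}\Bigr)^{n-1}m\,\tau(\Gamma),\\
  \sum_\zeta\frac\zeta{1-\zeta}&=\tr\Delta^+-\frac23m+2\le2 .
\end{split}
\end{equation}
The numbers $\nu_k:=\tr\bigl((H/2)^k\bigr)=1+\sum_\zeta\zeta^k$ are nonnegative and vanish for $1\le k<g$.

Let $K$ be the least odd integer with $K\ge2\log_2m$. Then
\[
  -\log\Pi=\sum_{k=1}^K\frac{\nu_k-1}k+\sum_\zeta\omega(\zeta),\qquad
  \omega(\zeta):=\int_0^\zeta\frac{z^K}{1-z}\,dz .
\]
The non-real $\zeta$ contribute $O(m2^{-K/2}/K)=o(1)$ to the last sum. For real $\zeta$, as $K$ is odd,
\[
  0\le\omega(\zeta)\le\frac2K\,\frac{\zeta^{K+1}}{1-\zeta}.
\]
Let $Y\ge0$ be the sum of $\zeta^{K+1}/(1-\zeta)$ over the real~$\zeta$. The same sum over the non-real $\zeta$ is $O(1)$. So the second part of \eqref{eq:zeta} gives $\sum_{k=1}^K\nu_k+Y\le K+O(1)$. Since $g\ge(\frac12-o(1))K$, it follows that
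\[
  0\le\sum_{k=1}^K\frac{\nu_k}k+\sum_{\zeta\text{ real}}\omega(\zeta)
  \le\frac{2+o(1)}K\Bigl(\sum_{k=1}^K\nu_k+Y\Bigr)\le2+o(1).
\]
Thus $\Pi=2\ee^\gamma\theta_n\log_2n$ with $\ee^{-2}-o(1)\le\theta_n\le1+o(1)$. By \eqref{eq:zeta} and Lemma~\ref{le:girth},
\[
  \Psi_n=(1+o(1))\,\theta_n\,\frac{3\ee^{1+\gamma}}{16}\Bigl(\frac{16}9\Bigr)^n\frac{\log_2n}n .
\]
Theorem~\ref{th:reduction} completes the proof.
\end{proof}

\begin{remark*}
The proof shows $\tau(\Gamma)\ge(0.69-o(1))(4/\sqrt3)^m(\log m)/m$. This is not compatible with the leading constant $2/(3\log3)=0.60\ldots$ of the upper bound stated in~\cite{CY}, which we have not used. For comparison, the corresponding quotient for the Tutte $12$-cage is about~$3.1$.
\end{remark*}

\end{document}
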